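\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\ee}{\mathbf{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[A pathwise construction of stable processes with reflections]{A pathwise construction of\\ stable processes with reflections}
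\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bogdan and Kunze that the isotropic $\alpha$-stable process reflected from the complement of a bounded Lipschitz set in $\R^d$ is a Hunt process, alone and together with the number of its reflections. We obtain the process as a deterministic function of one isotropic stable process in $\R^{d+1}$, whose extra coordinate selects the points of return. The strong Markov property and quasi-left continuity are then inherited from the driving process. A single estimate excludes both a continuous approach to the boundary and an accumulation of reflections.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\in\N$, $\alpha\in(0,2)$, and a nonempty bounded open Lipschitz set $D\subset\R^d$. We write $Y=(Y_t,t\ge0)$ for the isotropic $\alpha$-stable L\'evy process in $\R^d$ issued from the origin and, given a starting point $x\in D$, we put
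\[
\tau_D:=\inf\{t>0: x+Y_t\notin D\}.
\]
The \emph{reflected} process $X$ should follow $x+Y$ until $\tau_D$. At that moment, the exit point $z\in D^c$ is replaced by a point of $D$ drawn from a law $\mu(z,\cdot)$, and the motion starts afresh. As in \cite{BK}, we assume the following.

\begin{hyp}\label{hyp}
\hspace{1em}
\begin{enumerate}[\upshape (i)]
\item $\mu$ is a Borel probability kernel from $D^c$ to $D$.
\item For some compact $H\subset D$ and some $\vartheta>0$, we have $\mu(z,H)\ge\vartheta$ for all $z\in D^c$.
\end{enumerate}
\end{hyp}

Bogdan and Kunze \cite{BK0} expressed this mechanism by a semigroup $K$ on $D$. In \cite{BK}, they introduced its lift $\K$ to the \emph{ladder space} $\D:=\N_0\times D$, where the first coordinate counts the reflections. Their main result \cite[Theorems 4.1 and 4.3]{BK} says that $\K$ is the transition semigroup of a Hunt process $(N,X)$ with infinite lifetime, that $N$ is nondecreasing, and that $X$ is a Hunt process with transition semigroup $K$. The purpose of this paper is to give a simpler proof of this result under the same assumptions; see Theorem~\ref{t.main}.

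\subsection*{Analytic approach}
Since $K$ is not a Feller semigroup, the usual existence theorem is unavailable. The proof in \cite{BK} starts from the analysis of $K$ in \cite{BK0} and shows that $\K$ is $C_b$-Feller and strongly Feller. It then constructs a continuous $\lambda$-excessive function which explodes at $\partial D$, and applies an existence theorem from the theory of balayage spaces \cite{BH}, \cite[Corollary 9.5]{BoH}. Further arguments are needed to recognize the reflections in the resulting process.

\subsection*{Probabilistic approach}
One may also concatenate copies of the killed process, following Ikeda, Nagasawa, and Watanabe \cite{INW} and Meyer \cite{Me}; see also Werner \cite{We} and, for stable processes with return kernels, Kim, Song, and Vondra\v{c}ek \cite{KSV}. As discussed in \cite{BK}, this route relies on the general theorem that concatenation preserves the strong Markov property. One then has to verify a separate criterion for the Hunt property \cite[Theorem 2.5]{INW2} and to identify the semigroup.

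The construction closest to ours is due to Caballero, Chaumont, and Rivero \cite[Section 2.1]{CCR}. They successively delete, from one path of a real L\'evy process, the jumps that would make it negative. No additional randomness is needed there, and the strong Markov property is taken from \cite{INW,Me}.

\subsection*{Approach of this paper}
We realize $Y$ as the projection of an isotropic stable process $Z=(Y,W)$ in $\R^d\times\R$. The slope $\Delta W/|\Delta Y|$ of a jump of $Z$ turns out to be a random mark independent of $\Delta Y$. We modify the path of $Y$ recursively, as in \cite{CCR}, and use the marks to sample from $\mu$. In this way, $X$ becomes a function of the starting point and of the single L\'evy process $Z$. This function commutes with time shifts, so $X$ is strong Markov. It creates no new jump times, so $X$ is quasi-left continuous. The only estimate in the proof shows that the recursion runs for all time.

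Apart from textbook facts on L\'evy processes and kernels, which we state in Section~\ref{s.lift}, the proof is self-contained. It uses neither concatenation theorems nor potential theory, and it takes only definitions from \cite{BK0,BK}.

Several ingredients are familiar. Driving a jump process by Poisson noise with auxiliary marks, and deducing the Markov property from that of the noise, are standard in the theory of stochastic equations; see \c{C}inlar and Jacod \cite{CJ} and Protter \cite[Section V.6]{Pr}. Lemma~\ref{l.IW} is a marked version of the formula of Ikeda and Watanabe \cite{IW}. The proof of Theorem~\ref{t.life} adapts the argument with small balls by which Bogdan \cite{Bo} and Sztonyk \cite{Sz} showed that stable processes leave Lipschitz sets by a jump. We combine it with an invariance equation for the Laplace transform of the lifetime, of the kind used in \cite[Section 2.3]{CCR}.

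Section~\ref{s.lift} contains the definitions of the semigroups and of the driving process. The reflected paths are built in Section~\ref{s.paths}, and the main theorem is proved in Section~\ref{s.hunt}.

\begin{rem}
Our construction places $X$ and the whole of $Y$ on one probability space. Corollary~\ref{c.return} gives the law of the return point conditional on the exit point, a question left open in \cite[Remark 4.10]{BK}. We do not revisit the results of \cite{BK} on the strong Feller property, excessive functions, or stationary distributions.
\end{rem}

\section{Lifting the stable process to one more dimension}\label{s.lift}

We normalize $Y$ by $\ee e^{i\lambda\cdot Y_t}=e^{-t|\lambda|^\alpha}$, so that the intensity of its jumps from $x$ to $z$ is
\[
\nu(x,z):=c_{d,\alpha}|z-x|^{-d-\alpha},\qquad
c_{d,\alpha}:=\frac{2^\alpha\Gamma((d+\alpha)/2)}{\pi^{d/2}|\Gamma(-\alpha/2)|}.
\]
Let $\delta(x):=\operatorname{dist}(x,D^c)$. The geometry of $D$ enters the proof only through the bound
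\begin{equation}\label{e.kill}
\int_{D^c}\nu(x,z)\,\dd z\ge c\,\delta(x)^{-\alpha},\qquad x\in D,
\end{equation}
with a constant $c>0$. To see this, note that $D$ is bounded and satisfies a uniform exterior cone condition. Hence $|B(x',r)\setminus D|\ge c_0r^d$ for $x'\in\partial D$ and $0<r\le\operatorname{diam}D$, where $c_0>0$. Choose $x'$ nearest to $x$ and $r=\delta(x)$. Then $|z-x|\le2r$ on $B(x',r)$, and \eqref{e.kill} follows.

Here are the semigroups of \cite[Section 2]{BK}. Let $p_D(t,x,\cdot)$ be the density of the measure $\pp(x+Y_t\in\cdot\,,\ t<\tau_D)$. For $t>0$, $x\in D$, and Borel $f\ge0$ on $D$, put $K_0(t)f(x):=\int_Dp_D(t,x,y)f(y)\,\dd y$ and
\begin{equation}\label{e.rec}
K_{n+1}(t)f(x):=\int_0^t\!\dd s\int_D\!\dd v\,p_D(s,x,v)\int_{D^c}\!\dd z\,\nu(v,z)\int_D\mu(z,\dd y)\,K_n(t-s)f(y).
\end{equation}
These are the operators with the densities $k_n$ of \cite{BK}. For Borel $\f\ge0$ on $\D$, with $f_n:=\f(n,\cdot)$, we set
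\begin{equation}\label{e.K}
K(t)f(x):=\sum_{n=0}^\infty K_n(t)f(x),\qquad
\K(t)\f(m,x):=\sum_{n=0}^\infty K_n(t)f_{m+n}(x).
\end{equation}
We do not assume that $K$ and $\K$ are Markovian semigroups; this will follow from Theorem~\ref{t.main}.

We turn to the driving process. Let $\cW$ be the set of c\`adl\`ag paths $w\colon[0,\infty)\to\R^d\times\R$ with $w(0)=0$. Denote the coordinate process by $Z=(Y,W)$ and put $\theta_tw:=w(t+\cdot)-w(t)$. From now on, $\pp$ is the law on $\cW$ of the isotropic $\alpha$-stable process in $\R^{d+1}$. Setting the last variable in its characteristic function to zero, we see that $Y$ is the $d$-dimensional process considered above. Our sample space and measures are
\[
\Omega:=\D\times\cW,\qquad \Pb^{\x}:=\delta_{\x}\otimes\pp,\quad \x=(m,x)\in\D,
\]
and we abbreviate $\Pb^{(0,x)}$ to $\Pb^x$. Let $\cF^0_t$ be generated by $\x$ and $(Z_s,s\le t)$, let $\cF^0:=\bigvee_t\cF^0_t$, and let $(\cF_t)$ be the usual right-continuous augmentation of $(\cF^0_t)$ over all initial distributions. Unless stated otherwise, stopping times and predictability refer to $(\cF_t)$.

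Under each $\Pb^\x$, the L\'evy process $Z$ has the following properties; see \cite[Section O.5 and Chapter I]{Be}.
\begin{enumerate}[\upshape (L1)]
\item If $T$ is a stopping time, then on $\{T<\infty\}$ the conditional law of $\theta_Tw$ given $\cF_T$ is $\pp$.
\item If stopping times $T_j$ increase to $T$, then $Z_{T_j}\to Z_T$ almost surely on $\{T<\infty\}$.
\item If $G(s,a)\ge0$ is predictable, that is, measurable for the product of the predictable $\sigma$-algebra and the Borel $\sigma$-algebra in $a$, then
\[
\Eb^\x\sum_{s:\,\Delta Z_s\ne0}G(s,\Delta Z_s)=\Eb^\x\int_0^\infty\!\dd s\int_{\R^{d+1}}G(s,a)\,c_{d+1,\alpha}|a|^{-d-1-\alpha}\,\dd a.
\]
\end{enumerate}
We define the \emph{marks} by $U_s:=\Delta W_s/|\Delta Y_s|$ if $\Delta Y_s\ne0$, and $U_s:=0$ otherwise.

\begin{lem}\label{l.marks}
There is an atomless probability measure $\rho$ on $\R$ such that, for every predictable $G(s,h,u)\ge0$,
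\begin{equation}\label{e.comp}
\Eb^\x\sum_{s:\,\Delta Y_s\ne0}G(s,\Delta Y_s,U_s)=\Eb^\x\int_0^\infty\!\dd s\int_{\R^d}\!\dd h\,\nu(0,h)\int_\R\rho(\dd u)\,G(s,h,u).
\end{equation}
\end{lem}

\begin{proof}
Put $\beta:=(d+1+\alpha)/2$. In (L3), write $a=(h,b)$ and substitute $b=|h|u$. Then
\[
c_{d+1,\alpha}(|h|^2+b^2)^{-\beta}\,\dd h\,\dd b=\nu(0,h)\,\dd h\,\rho(\dd u),
\quad\text{where}\quad
\rho(\dd u):=\frac{c_{d+1,\alpha}}{c_{d,\alpha}}\,\frac{\dd u}{(1+u^2)^{\beta}}.
\]
The mass of $\rho$ is one, since $\int_\R(1+u^2)^{-\beta}\dd u=\sqrt\pi\,\Gamma(\beta-\frac12)/\Gamma(\beta)=c_{d,\alpha}/c_{d+1,\alpha}$.
\end{proof}

Every probability kernel into a Borel space is the image of the uniform distribution on $[0,1]$ under a jointly measurable map \cite[Lemma 3.22]{Ka}. Composing such a map with the distribution function of $\rho$, we get a Borel function $\phi\colon D^c\times\R\to D$ with
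\begin{equation}\label{e.phi}
\rho\{u:\phi(z,u)\in A\}=\mu(z,A),\qquad z\in D^c,\ A\in\mathscr{B}(D).
\end{equation}
We extend $\phi$ to $\R^d\times\R$ by letting $\phi(z,u):=z$ for $z\in D$.

\section{Reflected paths}\label{s.paths}

For a c\`adl\`ag path $\xi$ in $\R^d$, with $\xi_{0-}:=\xi_0$, consider the time of the first contact with $D^c$,
\[
\sigma(\xi):=\inf\{t\ge0:\xi_t\notin D\text{ or }\xi_{t-}\notin D\}.
\]
The set on the right is closed, so the infimum is attained when finite. The values $\xi_s$ and $\xi_{s-}$, $s\le t$, form a compact set, and therefore
\begin{equation}\label{e.contact}
\sigma(\xi)>t\iff\inf\{\delta(\xi_s):s\in(\mathbb{Q}\cap[0,t])\cup\{t\}\}>0.
\end{equation}

Given $\omega=(m,x,w)\in\Omega$, we let $\tau_0:=0$, $X^0:=x+Y$, and, for $n\ge1$,
\begin{equation}\label{e.path}
\tau_n:=\sigma(X^{n-1}),\qquad
X^n_t:=\begin{cases}
X^{n-1}_t,& t<\tau_n,\\
\phi(X^{n-1}_{\tau_n},U_{\tau_n})+Y_t-Y_{\tau_n},& t\ge\tau_n.
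\end{cases}
\end{equation}
Since $X^n=X^{n-1}$ before $\tau_n$, we have $\tau_n\le\tau_{n+1}$. Also, $\tau:=\tau_1>0$. We define
\[
\zeta:=\lim_{n\to\infty}\tau_n,\qquad
\X_t=(N_t,X_t):=(m+n,X^n_t)\quad\text{for }\tau_n\le t<\tau_{n+1},
\]
and send $\X_t$ to a cemetery state for $t\ge\zeta$. By \eqref{e.contact} and induction, each $X^n$ is c\`adl\`ag and $(\cF^0_t)$-adapted, and each $\tau_n$ is an $(\cF^0_t)$-stopping time. Thus $\X$ is right-continuous and $(\cF^0_t)$-adapted, and $\zeta$ is $\cF^0$-measurable. Note that $X$, $N-m$, and $\zeta$ do not depend on $m$.

The lifetime $\zeta$ could be finite for two reasons: the reflections could accumulate, or the recursion could stall at a left limit in $\partial D$. The main result of this section excludes both.

\begin{thm}\label{t.life}
For every $\x\in\D$, we have $\Pb^\x(\zeta=\infty)=1$.
\end{thm}

The proof follows three lemmas, the first of which involves no probability. For $t<\zeta(\omega)$, we define the shift $\Theta_t\omega:=(\X_t(\omega),\theta_tw)\in\Omega$.

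\begin{lem}\label{l.path}
The following statements hold for every $\omega\in\Omega$.
\begin{enumerate}[\upshape (a)]
\item Let $\tau_{n-1}<\tau_n<\infty$. Then $\tau_n<\zeta$ if and only if $X^{n-1}_{\tau_n-}\in D$. In this case, $X^{n-1}_{\tau_n}\notin D$, $\Delta Y_{\tau_n}\ne0$, and $\tau_n<\tau_{n+1}$.
\item On $[0,\zeta)$, the path $\X$ is c\`adl\`ag, with values and left limits in $\D$, and it is continuous wherever $Y$ is.
\item If $t<\zeta$, then $\zeta\circ\Theta_t=\zeta-t$ and $\X_s\circ\Theta_t=\X_{t+s}$ for $s\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $t=\tau_n$. The paths $X^j$, $j\ge n-1$, agree on $[0,t)$, so they share their left limit at $t$. If this limit is outside $D$, then all of them have contact time $t$, and $\zeta=t$. Suppose it is in $D$. Then $X^{n-1}_t\notin D$, because the infimum defining $\tau_n$ is attained. As $t>\tau_{n-1}$, we get $\Delta Y_t=\Delta X^{n-1}_t\ne0$. Finally, $X^n_{t-}$ and $X^n_t$ are both in $D$, whence $t<\tau_{n+1}\le\zeta$.

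(b) On $[0,\tau_{n+1})$ we have $X=X^n$, and there $X^n$ has values and left limits in $D$. Between the times $\tau_n$, both $N$ and $X-Y$ are constant. By (a) and induction, starting from $\tau_0<\tau_1$, each $\tau_n<\zeta$ with $n\ge1$ is a jump time of $Y$.

(c) Let $\tau_n\le t<\tau_{n+1}$. We claim that, for $j\ge0$,
\[
X^j_s\circ\Theta_t=X^{n+j}_{t+s}\quad(s\ge0),\qquad \tau_{j+1}\circ\Theta_t=\tau_{n+j+1}-t.
\]
For $j=0$, both sides of the first identity equal $X_t+Y_{t+s}-Y_t$. For each $j$, the first identity implies the second, since $\sigma(X^{n+j})>t$. By \eqref{e.path}, the two together imply the first identity for $j+1$, since $U_s\circ\Theta_t=U_{t+s}$ for $s>0$. This proves the claim, and (c) follows because $N_0\circ\Theta_t=m+n$.
\end{proof}

\begin{lem}\label{l.SM}
Let $F\ge0$ be $\mathscr{B}([0,\infty))\otimes\cF^0$-measurable. Then $g(s,\x):=\Eb^\x F(s,\cdot)$ is Borel and, for every stopping time $T$,
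\[
\Eb^\x[F(T,\Theta_T)\mid\cF_T]=g(T,\X_T)\qquad\text{on }\{T<\zeta\}.
\]
\end{lem}

\begin{proof}
The function $g(s,\x)=\int F(s,\x,w)\,\pp(\dd w)$ is Borel by Tonelli's theorem. We have $F(T,\Theta_T)=F(T,\X_T,\theta_Tw)$, where $(T,\X_T)$ is $\cF_T$-measurable. Now apply (L1).
\end{proof}

\begin{lem}\label{l.IW}
Let $x\in D$, let $T\le\tau$ be a stopping time, and let $F\ge0$ be Borel on $(0,\infty)\times D^c\times D$. Then
\[
\Eb^x[F(\tau,x+Y_\tau,X_\tau);\,T=\tau<\zeta]
=\Eb^x\int_0^T\!\dd s\int_{D^c}\!\dd z\,\nu(x+Y_s,z)\int_D\mu(z,\dd y)\,F(s,z,y).
\]
\end{lem}

\begin{proof}
We use \eqref{e.comp} with
\[
G(s,h,u):=\one_{\{s\le T\}}\one_D(x+Y_{s-})\one_{D^c}(z)\,F(s,z,\phi(z,u)),\qquad z:=x+Y_{s-}+h.
\]
A term of the sum in \eqref{e.comp} vanishes unless $x+Y_s\notin D$ and $s\le T$, which forces $s=\tau=T$. By Lemma~\ref{l.path}(a), the sum therefore equals $F(\tau,x+Y_\tau,X_\tau)\one_{\{T=\tau<\zeta\}}$. The right-hand side of \eqref{e.comp} takes the stated form by \eqref{e.phi}, because $x+Y_{s-}=x+Y_s\in D$ for almost all $s<T$.
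\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.life}]
For $r>0$, let $\eta_r:=\inf\{t\ge0:|Y_t|>r\}$. This stopping time is strictly positive and almost surely finite. By scaling, it has the law of $r^\alpha\eta_1$.

Given $x\in D$, take $r:=\delta(x)/2$ and $\eta:=\eta_r$. For $s<\eta$ we have $r\le\delta(x+Y_s)\le3r$. Hence, $\Pb^x$-almost surely, $\eta\le\tau$ and $x+Y_{\eta-}\in D$. It follows that $\eta<\zeta$: this is clear if $\eta<\tau$, and is given by Lemma~\ref{l.path}(a) if $\eta=\tau$. Lemma~\ref{l.IW} with $T=\eta$ and $F(s,z,y)=\one_H(y)$, Hypothesis~\ref{hyp}(ii), and \eqref{e.kill} yield
\begin{equation}\label{e.hit}
\Pb^x(X_\eta\in H)\ge\vartheta c\,(3r)^{-\alpha}\,\ee\eta_r=\vartheta c\,3^{-\alpha}\,\ee\eta_1=:p.
\end{equation}
Here $p>0$ does not depend on $x$.

Put $\psi(x):=\Eb^xe^{-\zeta}$ and $M:=\sup_D\psi\le1$. By Lemmas~\ref{l.path}(c) and~\ref{l.SM},
\begin{equation}\label{e.inv}
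\psi(x)=\Eb^x[e^{-\eta}\psi(X_\eta)].
\end{equation}
If $x\in H$, then $r\ge r_0:=\frac12\min_H\delta>0$. So \eqref{e.inv} gives $\psi\le qM$ on $H$, where $q:=\ee e^{-\eta_{r_0}}<1$. For arbitrary $x\in D$, we now get from \eqref{e.inv} and \eqref{e.hit} that
\[
\psi(x)\le\Eb^x\psi(X_\eta)\le M-(1-q)M\,\Pb^x(X_\eta\in H)\le\big(1-p(1-q)\big)M.
\]
Taking the supremum over $x$ shows that $M=0$.
\end{proof}

\section{The Hunt process}\label{s.hunt}

As in \cite{BK}, a \emph{Hunt process} is a process with c\`adl\`ag paths which is strong Markov and quasi-left continuous relative to a right-continuous filtration. By Theorem~\ref{t.life}, the set $\{\zeta=\infty\}$ has full measure for every initial distribution. By Lemma~\ref{l.path}(c), it is invariant under the shifts $\Theta_t$. From now on, we replace $\Omega$ by this set.

\begin{thm}\label{t.main}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}[\upshape (a)]
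\item Under $(\Pb^\x,\x\in\D)$, the process $\X=(N,X)$ is a Hunt process on $\D$ with infinite lifetime and transition semigroup $\K$.
\item The paths of $N$ are nondecreasing, integer-valued, and c\`adl\`ag.
\item Under $(\Pb^x,x\in D)$, the process $X$ is a Hunt process on $D$ with transition semigroup $K$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The process $\X$ is adapted to $(\cF_t)$, starts at $\x$ under $\Pb^\x$, and has c\`adl\`ag paths in $\D$ on $[0,\infty)$ by Lemma~\ref{l.path}(b). For a stopping time $T$, $t\ge0$, and Borel $\f\ge0$, Lemmas~\ref{l.path}(c) and~\ref{l.SM} give
\begin{equation}\label{e.SM}
\Eb^\x[\f(\X_{T+t})\mid\cF_T]=\Eb^{\X_T}\f(\X_t)\qquad\text{on }\{T<\infty\}.
\end{equation}
This is the strong Markov property.

Next, let stopping times $T_j$ increase to $T$, and consider the event $\{T<\infty\}$. If $T_j=T$ for some $j$, then trivially $\X_{T_j}\to\X_T$. On the remaining part of the event, (L2) gives $Y_{T-}=Y_T$ almost surely. Then $\X_{T_j}\to\X_{T-}=\X_T$ by Lemma~\ref{l.path}(b). Thus $\X$ is quasi-left continuous.

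To identify the semigroup, we put, for Borel $f\ge0$ on $D$,
\[
Q_n(t)f(x):=\Eb^{(m,x)}[f(X_t);\,N_t=m+n],
\]
which does not depend on $m$. By Lemma~\ref{l.path}(a), if $\tau<\infty$, then $x+Y_\tau\notin D$ and $N_\tau=m+1$. In particular, $\tau=\tau_D$, and so $Q_0=K_0$. Lemma~\ref{l.SM} at time $\tau$, followed by Lemma~\ref{l.IW} with $T=\tau$, yields
\begin{align*}
Q_{n+1}(t)f(x)&=\Eb^x[Q_n(t-\tau)f(X_\tau);\,\tau\le t]\\
&=\int_0^t\!\dd s\int_D\!\dd v\,p_D(s,x,v)\int_{D^c}\!\dd z\,\nu(v,z)\int_D\mu(z,\dd y)\,Q_n(t-s)f(y).
\end{align*}
This is the recursion \eqref{e.rec}, so $Q_n=K_n$ for all $n$. Summing over $n$, we obtain from \eqref{e.K} that
\begin{equation}\label{e.ident}
\Eb^{(m,x)}\f(\X_t)=\K(t)\f(m,x),\qquad \Eb^{(m,x)}f(X_t)=K(t)f(x),\qquad t>0.
\end{equation}

(b) This holds by the definition of $N$, since $\tau_n\to\infty$.

(c) As a coordinate of $\X$, the process $X$ is c\`adl\`ag and quasi-left continuous. By \eqref{e.SM} and \eqref{e.ident}, $\Eb^x[f(X_{T+t})\mid\cF_T]=K(t)f(X_T)$ on $\{T<\infty\}$. Hence $X$ is strong Markov with transition semigroup $K$.
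\end{proof}

We conclude by checking that $X$ behaves as described in the introduction.

\begin{cor}\label{c.return}
Let $x\in D$. Under $\Pb^x$, almost surely, $\tau=\tau_D<\infty$ and $X_t=x+Y_t$ for $t<\tau$. The conditional law of $X_\tau$ given $(\tau_D,Y_{\tau_D})$ is $\mu(x+Y_{\tau_D},\cdot)$.
\end{cor}

\begin{proof}
We saw above that $\tau=\tau_D$, and this time is almost surely finite because $D$ is bounded. Before $\tau$, we have $X=X^0=x+Y$. For Borel $f,g\ge0$, apply Lemma~\ref{l.IW} with $T=\tau$ to the two functions $g(s,z)f(y)$ and $g(s,z)\int_Df(y')\,\mu(z,\dd y')$. The right-hand sides coincide, hence so do the left-hand sides.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{t.main} applies without change to every nonempty open set $D\ne\R^d$ satisfying \eqref{e.kill}, bounded or not. Moreover, $H$ may be any Borel subset of $D$ at a positive distance from $D^c$.
\end{rem}

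\end{document}
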